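\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the transformation theorem\\ for Hamel--Goulden determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Yan and Yang proved that twisting an outside decomposition of a skew shape changes its Hamel--Goulden determinant by elementary operations. The known proofs distinguish four types of diagonal. We add to the shape the boxes immediately to its left and below it. Then all diagonals have the same type, all the matrices have the same size, and every twist is given by one formula. The sign is that of a single cycle. The proof is self-contained and does not use the Hamel--Goulden identity.
\end{abstract}

\section{Introduction}

Hamel and Goulden \cite{HG} attached to each outside decomposition $\Pi$ of a skew shape $\lambda/\mu$ a matrix $M(\Pi)$ over the ring $\Lambda$ of symmetric functions. They proved that $D(\Pi)=\det M(\Pi)$ equals $s_{\lambda/\mu}$. The twist $\omega_i$ changes the direction in which the strips of $\Pi$ leave the diagonal of content $i$. (Definitions are in Section~2.) The \emph{elementary operations} on a square matrix are:
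\begin{itemize}
\item[(a)] swapping two rows or two columns;
\item[(b)] negating a row or a column;
\item[(c)] adding a $\Lambda$-multiple of a row (column) to another row (column);
\item[(d)] passing from $M$ to $M\oplus I$ or back, where $I$ is an identity matrix.
\end{itemize}

\begin{theorem}[Chen, Yan and Yang {\cite[Theorem 3.3]{CYY}}]\label{main}
Let $\Pi$ be an outside decomposition of an edgewise connected skew shape, and let $i$ be the content of one of its diagonals. Then $M(\Pi)$ can be transformed into $M(\omega_i\Pi)$ by elementary operations, with an even total number of swaps and negations. In particular, $D(\Pi)=D(\omega_i\Pi)$.
\end{theorem}

\paragraph{Previous proofs.}
Lascoux and Pragacz \cite{LP} transformed the Giambelli determinant into the rim ribbon determinant. The proof of the general theorem in \cite{CYY} divides the diagonals into four types and sorts the matrices into a canonical form. It works out block matrices for two of the types, the other two being similar, and finds the sign in each by counting inversions.

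The simplest proof we know in the literature is that of Chen and Yang \cite{CY}. They show that the two matrices are stably equivalent over $\Lambda$, which answers a question of Kuperberg \cite{Ku}. They do not need the sign and do not track it. They still go through the four types twice: once to see how the endpoints of the strips change, and once to compare the matrices.

The identity $D(\Pi)=s_{\lambda/\mu}$ has other proofs and many extensions. Kim and Yoo \cite{KY} derive it from Bazin's identity; see also \cite{FK,AY1,AY2}. Those results evaluate determinants, and an equality of determinants does not by itself supply the operations in Theorem~\ref{main}.

\paragraph{What is new.}
For a shape with $d$ diagonals, we enlarge $M(\Pi)$ to a matrix of order $d+1$ whose row and column labels do not depend on $\Pi$. On the enlarged matrices every twist is the same explicit operation, \eqref{op} below. This gives a proof of Theorem~\ref{main}, sign included, with no types of diagonal, no canonical form and no inversion numbers. Section~2 sets up notation and reproves the standard facts we need. Section~3 is the proof.

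The use of the ribbon product rule inside a row or column operation comes from \cite{LP,CYY}. Our enlargement is related to the null strips of \cite{HG}, and to the classical complementary-minor proof that the two Jacobi--Trudi determinants agree \cite[Chapter I]{Mac}.

\section{Notation and standard facts}

Let $S=\lambda/\mu$ be a nonempty, edgewise connected skew shape, drawn in the English convention. The \emph{content} of the box $x$ in row $a$ and column $b$ is $c(x)=b-a+\text{const}$. We choose the constant so that the contents occurring in $S$ are $1,\dots,d$. A \emph{diagonal} consists of the boxes of one content.

A \emph{strip} is a nonempty sequence of boxes, each immediately to the right of or above the one before. An \emph{outside decomposition} is a partition of $S$ into strips such that the first box of each strip has its left or lower neighbour outside $S$, and the last box has its right or upper neighbour outside $S$.

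\paragraph{Zigzags.}
In the coordinatewise order, the boxes of the plane with content $t$ or $t+1$ form a chain, shaped like a zigzag. A skew shape contains every box lying between two of its boxes in this order, so $S$ meets the chain in an interval $Z_t$. In particular, $Z_d$ is a single box. For $0\le t<d$, let $x_1,\dots,x_k$ be the boxes of $S$ of content $t+1$, from top to bottom, so that $k\ge1$. Then $Z_t$ is
\begin{equation}\label{zig}
\begin{matrix}
y_0&x_1&&&\\
&y_1&x_2&&\\
&&\ddots&\ddots&\\
&&&y_{k-1}&x_k\\
&&&&y_k
\end{matrix}
\end{equation}
except that $y_0$, $y_k$ or both may be missing. These possibilities are the four types of \cite{CYY}.

\paragraph{Cutting strips.}
Let $\phi=\phi_1\cdots\phi_{d-1}$ be a word in the letters $\rightarrow$ and $\uparrow$. Join each box of $S$ of content $t<d$ to its neighbour in direction $\phi_t$, provided that neighbour is in $S$. This partitions $S$ into strips. Call the partition $\Pi_\phi$.

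\begin{lemma}[\cite{HG,CYY}]\label{words}
The map $\phi\mapsto\Pi_\phi$ is a bijection from words to outside decompositions of $S$.
\end{lemma}

\begin{proof}
A partition into strips amounts to a matching in each of the path graphs $Z_1,\dots,Z_{d-1}$. It is an outside decomposition exactly when each matching covers all interior vertices of its path, that is, uses exactly one of any two consecutive edges. Such a matching consists of all the horizontal edges or of all the vertical edges. These two choices differ, since each path has an edge.
\end{proof}

The \emph{twist} $\omega_i$ changes the letter $\phi_i$. The last diagonal has no letter, and $\omega_d$ changes nothing.

The \emph{cutting strip} of $\Pi_\phi$ is the strip with contents $1,\dots,d$ and steps $\phi_1,\dots,\phi_{d-1}$. For $0\le p<q\le d$, let $r_\phi(p,q)$ be the skew Schur function of its segment with contents $p+1,\dots,q$. Put $r_\phi(p,p)=1$, and $r_\phi(p,q)=0$ for $p>q$. If the strip $\theta\in\Pi_\phi$ has contents $p_\theta+1,\dots,q_\theta$, the Hamel--Goulden matrix is
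\[
M(\Pi_\phi)=\bigl(r_\phi(p_\theta,q_\eta)\bigr)_{\theta,\eta\in\Pi_\phi}.
\]
Up to transposition, this is the matrix $(s_{\theta\#\eta})$ of \cite{HG,CYY}. Indeed, $\eta\#\theta$ is the strip that runs from the first content of $\theta$ to the last content of $\eta$, following the direction of each diagonal. The values $1$ and $0$ are the usual conventions for empty and undefined strips.

\paragraph{The product rule.}
Let $\psi$ be $\phi$ with its $i$th letter changed. Then $r_\psi(p,q)=r_\phi(p,q)$ unless $p<i<q$, and
\begin{equation}\label{prod}
r_\phi(p,i)\,r_\phi(i,q)=r_\phi(p,q)+r_\psi(p,q)\qquad(p<i<q).
\end{equation}
To prove this classical rule, take semistandard fillings of the two segments on the left. Let $u$ and $v$ be the entries in the boxes of contents $i$ and $i+1$. Gluing the segments by the step $\rightarrow$ gives a semistandard filling exactly when $u\le v$. Gluing them by $\uparrow$ gives one exactly when $u>v$.

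\section{Proof of Theorem \ref{main}}

\paragraph{Step 1: enlarge the shape and the matrix.}
Let $F$, the \emph{fringe}, be the set of boxes outside $S$ that lie immediately to the left of or below a box of $S$. These are precisely the boxes missing from the zigzags \eqref{zig}. So the boxes of $S\cup F$ of content $t<d$ are always $y_0,\dots,y_k$.

Give every word the extra letter $\phi_0={\rightarrow}$. Join each box of $S\cup F$ of content $t<d$ to its neighbour in direction $\phi_t$, provided that neighbour is in $S$. This partitions $S\cup F$ into paths. Every box of $S$ has a predecessor and no box of $F$ has one, so the paths start exactly at the boxes of $F$. Call $f\in F$ \emph{active} if its path has more than one box. The paths of the active boxes are the strips of $\Pi_\phi$, each with one box added in front. In \eqref{zig},
\begin{equation}\label{join}
\begin{array}{lll}
\phi_t={\rightarrow}:&\text{$y_{j-1}$ is joined to $x_j$ for all $j$,}&\text{and a path ends at $y_k$;}\\[2pt]
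\phi_t={\uparrow}:&\text{$y_j$ is joined to $x_j$ for all $j$,}&\text{and a path ends at $y_0$.}
\end{array}
\end{equation}
A path also ends at the single box of content $d$. Hence exactly one path ends on each diagonal. Sending $f$ to the last content of its path is therefore a bijection $\pi_\phi:F\to\{0,\dots,d\}$.

Define a matrix with rows $f\in F$ and columns $q\in\{0,\dots,d\}$ by
\[
A_\phi(f,q)=
\begin{cases}
r_\phi(c(f),q)&\text{if $f$ is active,}\\
\delta_{c(f),q}&\text{otherwise.}
\end{cases}
\]
An inactive $f$ has $\pi_\phi(f)=c(f)$. So if we order the columns by $\pi_\phi$ and list the active boxes first, we get
\[
B_\phi:=\bigl(A_\phi(f,\pi_\phi(g))\bigr)_{f,g\in F}
=\begin{pmatrix}M(\Pi_\phi)&*\\0&I\end{pmatrix}.
\]
Operations (c) and (d) lead from $M(\Pi_\phi)$ to $B_\phi$ and back. Listing $F$ in another order permutes rows and columns alike, which takes an even number of swaps. It remains to transform $B_\phi$ into $B_\psi$, where $\psi$ is $\phi$ with its $i$th letter changed and $1\le i<d$.

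\paragraph{Step 2: the twist.}
We claim that the following operations turn $A_\phi$ into $A_\psi$:
\begin{equation}\label{op}
\boxed{\begin{array}{l}
\text{replace each column $q>i$ by $\ r_\phi(i,q)\cdot(\text{column }i)-(\text{column }q)$;}\\[2pt]
\text{then negate each row $f$ with $c(f)>i$.}
\end{array}}
\end{equation}
Whether $f$ is active depends only on the letter $\phi_{c(f)}$. We check the claim row by row.
\begin{itemize}
\item Let $c(f)<i$. An active row becomes $(r_\psi(c(f),q))_q$, by \eqref{prod}. An inactive row vanishes in the columns $q\ge i$ and is unchanged.
\item Let $c(f)=i$. The operations exchange the active and inactive rows
\[
(0,\dots,0,1,r_\phi(i,i+1),\dots,r_\phi(i,d))
\quad\text{and}\quad(0,\dots,0,1,0,\dots,0).
\]
This is as required: $f$ is an end $y_0$ or $y_k$ of its zigzag, so by \eqref{join} it is active for exactly one of $\phi$ and $\psi$.
\item Let $c(f)>i$. The row is the same in $A_\phi$ and $A_\psi$. It vanishes in the columns $q\le i$, so \eqref{op} just negates it twice.
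\end{itemize}

\paragraph{Step 3: the sign.}
Take $t=i$ in \eqref{zig}. Let $f_j$ be the first box of the path through $y_j$, and let $q_j$ be the last content of the path through $x_j$. These do not depend on the $i$th letter. Put $q_0=q_{k+1}=i$. By \eqref{join}, for $0\le j\le k$ the path from $f_j$ ends at content $q_{j+1}$ if that letter is $\rightarrow$, and at content $q_j$ if it is $\uparrow$. The other paths do not change. So $\pi_\phi$ and $\pi_\psi$ differ by a cycle of length $k+1$, and \eqref{op} followed by $k$ column swaps turns $B_\phi$ into $B_\psi$.

Now \eqref{op} negates one row for each path starting beyond content $i$, say $n$ rows. It negates one column for each path ending beyond content $i$. These are the same $n$ paths together with the $k$ paths through $x_1,\dots,x_k$. The total number of swaps and negations is $k+n+(n+k)$, which is even. \qed

\section{An example and consequences}

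\paragraph{Example.}
Let $S$ be the diagram of the partition $(2,1)$. Its fringe consists of the boxes $(2,0),(3,1),(1,0),(2,2)$, of contents $0,0,1,2$. Take $\phi={\rightarrow\rightarrow}$ and $i=1$, so that $\psi={\uparrow\rightarrow}$. Boxing the entries in positions $(f,\pi(f))$, we have
\[
A_\phi=\begin{pmatrix}
1&\boxed{h_1}&h_2&h_3\\
\boxed{1}&0&0&0\\
0&1&h_1&\boxed{h_2}\\
0&0&\boxed{1}&0
\end{pmatrix},
\qquad
A_\psi=\begin{pmatrix}
1&h_1&s_{11}&\boxed{s_{21}}\\
\boxed{1}&0&0&0\\
0&\boxed{1}&0&0\\
0&0&\boxed{1}&0
\end{pmatrix}.
\]
Here \eqref{op} negates two columns and one row, and $\pi$ changes by one transposition. The active rows and their boxed columns give
$M(\Pi_\phi)=\left(\begin{smallmatrix}h_1&h_3\\1&h_2\end{smallmatrix}\right)$ and $M(\Pi_\psi)=(s_{21})$.
The change in the order of $M$ needs no separate treatment.

\paragraph{Any two decompositions.}
By Lemma~\ref{words}, $S$ has $2^{d-1}$ outside decompositions, and any two are connected by twists. So their matrices are related by elementary operations. This includes the stable equivalence theorem of \cite{CY} for connected shapes. Composing the operations \eqref{op} gives a little more: for any two words $\phi$ and $\psi$,
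\[
A_\psi=E\,A_\phi\,T,
\]
where $E$ is diagonal, $T$ is upper triangular over $\Lambda$, and both have diagonal entries $\pm1$. The same $T$ works for every connected shape with $d$ diagonals.

\paragraph{The Hamel--Goulden identity.}
Write $S=\lambda/\mu$ with no empty rows. If every letter of $\phi$ is $\rightarrow$, the strips are the rows of $S$, and $M(\Pi_\phi)=(h_{\lambda_b-\mu_a-b+a})_{a,b}$. Its determinant is $s_{\lambda/\mu}$ by the Jacobi--Trudi identity \cite[I.(5.4)]{Mac}. Theorem~\ref{main} then gives $D(\Pi)=s_{\lambda/\mu}$ for every $\Pi$.

\paragraph{Supersymmetric functions.}
Supersymmetric skew Schur functions satisfy the same Jacobi--Trudi identity, with $h_m(X,Y)$ in place of $h_m$ \cite{GG}. They are therefore the images of the ordinary ones under the ring homomorphism $h_m\mapsto h_m(X,Y)$. Applying this homomorphism gives the supersymmetric forms of Theorem~\ref{main} and of the Hamel--Goulden identity, as in \cite[Section 4]{CYY}.

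\begin{thebibliography}{99}

\bibitem{AY1} A. Adilzhan and D. Yeliussizov, Flagged Hamel--Goulden formulas, arXiv:2512.13265 (2025).

\bibitem{AY2} A. Adilzhan and D. Yeliussizov, Flagged Grothendieck enumerators and ribbon decomposition determinants, arXiv:2611.14298 (2026).

\bibitem{CYY} W. Y. C. Chen, G.-G. Yan and A. L. B. Yang, Transformations of border strips and Schur function determinants, \emph{J. Algebraic Combin.} 21 (2005), 379--394; arXiv:math/0406250.

\bibitem{CY} W. Y. C. Chen and A. L. B. Yang, Stable equivalence over symmetric functions, \emph{Electron. J. Combin.} 11(2) (2005), \#R23; arXiv:math/0508008.

\bibitem{FK} A. M. Foley and R. C. King, Determinantal and Pfaffian identities for ninth variation skew Schur functions and $Q$-functions, arXiv:2002.11796 (2020).

\bibitem{GG} I. P. Goulden and C. Greene, A new tableau representation for supersymmetric Schur functions, \emph{J. Algebra} 170 (1994), 687--703.

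\bibitem{HG} A. M. Hamel and I. P. Goulden, Planar decompositions of tableaux and Schur function determinants, \emph{European J. Combin.} 16 (1995), 461--477.

\bibitem{KY} J. S. Kim and M. Yoo, Generalized Schur function determinants using the Bazin identity, arXiv:2012.08741 (2020).

\bibitem{Ku} G. Kuperberg, Kasteleyn cokernels, \emph{Electron. J. Combin.} 9 (2002), \#R29.

\bibitem{LP} A. Lascoux and P. Pragacz, Ribbon Schur functions, \emph{European J. Combin.} 9 (1988), 561--574.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\end{thebibliography}

\end{document}
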